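# Effective fronts in two dimensions: infinite polygons, sharp regularity, and rigidity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, $a\in C(\mathbb T^2,(0,\infty))$ and $\rho=1/a$. The effective Hamiltonian of $a(x)|p|$ is
$$\overline H(p)=\inf_{\phi\in C^\infty(\mathbb T^2)}\max_x a(x)|p+\nabla\phi(x)|.$$
Put $S_a=\{\overline H\le1\}$. Its support function $N_a$ is the stable norm of the length element $\rho|dx|$, and $D_a=\{N_a\le1\}$ is the *effective front*. A *body* is a compact convex set in $\mathbb R^2$ that is symmetric about $0$ and has nonempty interior. The realization problem asks which bodies occur as $S_a$.

### Known results

* Jing, Tran and Yu [JTY, Theorem 1.1] state that, for each $\alpha<1$, every symmetric polygon with rational slopes is $S_a$ for some $a\in C^{1,\alpha}$.
* If $a\in C^{1,1}$, then $D_a$ is strictly convex, so no polygon occurs ([C]; see [JTY]).
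* For smooth $a$, the body $S_a$ has no edge of irrational slope, and it has an edge unless $a$ is constant (Bangert [B2]; see also Mather [M] and the recent account [Y]).
* For continuous $a$, Tran and Yu [TY] proved that $S_a$ has no edge of irrational slope. They asked whether $S_a$ can be strictly convex for a nonconstant continuous $a$ [TY, §1.4].

### New results

Call a body $S$ a *rational generalized polygon* if its edges of rational slope cover $\partial S$ up to a set of zero length. Equivalently, its support function is a finite or infinite sum
$$N=\sum_k m_k|\ell_k|,\qquad m_k>0,\quad \sum_k m_k\|\ell_k\|<\infty, \tag{1}$$
where the $\ell_k$ are nonzero integer linear forms. The equivalence follows from $N(v)=\frac14\int_{\partial S}|v\cdot dp|$.

**Theorem 1 (classification).** *Let $S$ be a body whose boundary has zero curvature almost everywhere. Then $S=S_a$ for some continuous $a>0$ if and only if $S$ is a rational generalized polygon and is not a parallelogram.*

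No decay beyond (1) is required, and the edge directions may be dense. For example, $\sum_{k\in\mathbb Z^2\setminus0}|k|^{-4}|k\cdot v|$ is a stable norm.

The exclusion of parallelograms is a correction. Theorem 1.1 of [JTY], and the characterization of polygons deduced from it in [TY], include parallelograms as stated in the arXiv versions. They are false in that case (Proposition 4).

Next let $\omega$ be a nonzero concave modulus of continuity. Write $a\in C^{1,\omega}$ if $|\nabla a(x)-\nabla a(y)|\le C\omega(|x-y|)$.

**Theorem 2 (sharp regularity).** *If*
$$\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}<\infty, \tag{2}$$
*then every symmetric polygon with rational slopes and at least six sides is $S_a$ for some $a\in C^{1,\omega}$. If the integral diverges, then $D_a$ is strictly convex for every $a\in C^{1,\omega}$.*

For $\omega(r)=r|\log r|^\beta$ near $0$, polygons therefore occur exactly when $\beta>2$. In particular, a single speed can be chosen in $\bigcap_{\alpha<1}C^{1,\alpha}$.

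Finally, write $e_\vartheta=(\cos\vartheta,\sin\vartheta)$. Let $\mathfrak m_a$ be the image of arclength on $\partial S_a$ under the outer normal angle. Equivalently, $\mathfrak m_a=(1+\partial_\vartheta^2)N_a(e_\vartheta)$. Its atoms correspond to the edges of $S_a$.

**Theorem 3 (structure and rigidity).** *Let $a>0$ be continuous, and let $A=\int_{\mathbb T^2}a^{-2}$.*

*(a) The measure $\mathfrak m_a$ is the sum of atoms at rational directions and an absolutely continuous part $f\,d\vartheta$ with*
$$N_a(e_\vartheta)^3f(\vartheta)\le A^2\quad\text{a.e.}$$
*In particular, it has no singular continuous part.*

*(b) If $a$ is not constant, the total length of the edges of $S_a$ is strictly greater than the isoperimetric deficit*
$$\operatorname{Per}(S_a)-\sqrt{4\pi|S_a|}\ \ge 0.$$

Part (a) contains the theorem of Tran and Yu, and its bound is attained by constant $a$. Part (b) answers their question negatively. For example, no noncircular ellipse is an effective front. By (b) and Proposition 4, neither is any $\ell^p$ ball with $1\le p\le\infty$, $p\neq2$.

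The realization problem is thus solved for bodies with zero curvature a.e. and for strictly convex bodies. For the remaining bodies we obtain only necessary conditions.

**Methods.** Networks of fast curves go back to Hedlund [H], and making them cross tangentially is the idea of [JTY]. The new ingredient for Theorem 1 is an explicit continuous metric in a box that permutes countably many strands. Theorem 3 uses a variational approximation in the spirit of Evans [E], and an area comparison in the spirit of Burago and Ivanov [BI].

## 2. Preliminaries and two obstructions

Write $x^\perp=(-x_2,x_1)$ and $x\wedge y=x^\perp\cdot y$. The *$\rho$-length* of a curve is $\int\rho|d\gamma|$. We use three standard facts.

* **(F1)** If $u$ is Lipschitz, $u-p\cdot x$ is periodic and $|\nabla u|\le\rho$ a.e., then $p\in S_a$. This follows by mollification.
* **(F2)** For $v\in\mathbb Z^2$, every curve from a point $x$ to $x+v$ has $\rho$-length at least $N_a(v)$. This follows by integrating $p+\nabla\phi$ along the curve.
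* **(F3)** Equality holds in (F2) for some $x$ and some curve. For smooth $\rho$ this is Hedlund's theorem [H, B1]. The continuous case follows by uniform approximation and compactness.

Let $S$ have support function (1). Then
$$S\subset S_a\ \text{ and }\ N_a\le N\text{ on every }\ker\ell_k\quad\Longrightarrow\quad S_a=S. \tag{3}$$
Indeed, the edges of $S$ then lie in $\partial S_a$, and they are dense in $\partial S$.

For $v\neq0$, extend the curve in (F3) periodically to an *axis* $\gamma_v$. By (F2), an axis minimizes $\rho$-length between any two of its points. Axes of nonparallel vectors $v,v'$ meet at some point $x$. Moreover:

* **(F4)** If $N_a(v+v')=N_a(v)+N_a(v')$, then the curve that arrives at $x$ along $\gamma_v$ and leaves along $\gamma_{v'}$ is minimizing.

This holds because its $\rho$-length from $x-jv$ to $x+jv'$ is $N_a(jv+jv')$ for all $j\in\mathbb N$.

**Proposition 4.** *For continuous $a$, the body $S_a$ is not a parallelogram with rational slopes.*

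*Proof.* Otherwise there are nonparallel $v,v'\in\mathbb Z^2$ with $N_a(\pm v+v')=N_a(v)+N_a(v')$. Parametrize their axes by $\rho$-length from a common point $x$. By (F4), the three points $\gamma_v(r)$, $\gamma_v(-r)$, $\gamma_{v'}(r)$ have mutual distances $2r$, and each has distance $r$ from $x$.

Near $x$, the distance is $\rho(x)+o(1)$ times the Euclidean distance. Rescaling and letting $r\to0$ gives three Euclidean unit vectors at mutual distance $2$. This is impossible. ∎

**Proof of the second assertion of Theorem 2.** Suppose $\partial D_a$ contains a segment. Choose nonparallel integer vectors $v,v'$ in the cone over it. Then $\gamma_v$ and the curve in (F4) are distinct minimizing curves that agree for $t\le0$.

Since $\rho\in C^1$, minimizers are $C^2$ by the du Bois-Reymond argument. Parametrized with $|\dot\gamma|=\rho$, they solve $\ddot\gamma=\nabla(\rho^2/2)(\gamma)$. The difference $y$ of our two curves therefore satisfies $|\ddot y|\le C\omega(|y|)$.

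Put $Y(t)=C\int_0^t\int_0^s\omega(|y|)$. Then $|y|\le Y$ and $0\le\ddot Y\le C\omega(Y)$. Multiplying by $\dot Y\ge 0$ and integrating gives $\dot Y^2\le2CY\omega(Y)$. If the integral in (2) diverges, Osgood's criterion gives $Y\equiv0$, a contradiction. ∎

## 3. Boxes and ribbons

Both constructions use the following framework. All choices are made $\mathbb Z^2$-periodically.

Let $\xi_1,\dots,\xi_n$, with $n\ge3$, be linear forms with distinct rational kernels. Let $\Gamma$ be a locally finite periodic union of lines parallel to these kernels. Assume that every direction occurs and no three lines are concurrent. Regard $\Gamma$ as a graph.

At each vertex $V$, choose $i(V)$ so that $\ker\xi_{i(V)}$ is parallel to neither line through $V$. This is where $n\ge3$ is needed. Take orthonormal coordinates $(t,z)$ centered at $V$, with $\partial_t$ pointing along $\nabla\xi_{i(V)}$. An upper and a lower edge leave $V$ to the left, and likewise to the right.

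The *box* at $V$ is $Q_V=\{|t|\le\delta,\ |z|\le\varepsilon\}$. A *system of ports* assigns to each end of each edge a nondegenerate closed interval in the interior of the corresponding vertical side of the box. We require that upper ports lie strictly above lower ports, and that the two ports of an edge have equal length.

**Lemma 5.** *If $\delta$ is small, and then $\varepsilon<\delta$ is small, the following holds for every system of ports.*

*(a) The two ports of each edge are joined by a ribbon following that edge. A ribbon is an embedded normal neighborhood, of constant width, of a smooth arc that is horizontal near its ends. The ribbons are disjoint and meet the boxes only in their ports.*

*Let $K$ be the union of the boxes and ribbons. On a ribbon use normal coordinates $(s,r)$, where $s$ is arclength on the central arc. Thus $\nabla s\perp\nabla r$ and $|\nabla r|=1$.*

*(b) Let $u_V$ be Lipschitz functions on $Q_V$ with $|u_V|\le2\delta$. Suppose $u_V=t+\mathrm{const}$ on a rectangle in $Q_V$ based on each port. Then there are Lipschitz functions $w_i$ on $K$, with $w_i-\xi_i$ periodic, such that:*

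* *on $Q_V$, $w_{i(V)}=\xi_{i(V)}(V)+u_V$, and $w_i=\xi_i(V)$ for $i\ne i(V)$;*
* *on a ribbon, $w_i$ is a smooth function of $s$ that continues these affine expressions near the ports, and is monotone in the same sense as $\xi_i$ along the edge;*
* *on a ribbon, $J(s)=\sum_i|w_i'(s)|$ is smooth and positive, and equals $1$ near the ends.*

*Proof.* (a) Near $V$ the four edges are graphs over the $t$-axis. Take a smooth $\zeta$ that vanishes on $[0,2\delta]$ and is positive afterwards. Redraw the edges in $|t|\le5\delta$ so that, for $|t|\le4\delta$, the upper ones are $z=\zeta(|t|)$ and the lower ones are $z=-\zeta(|t|)$. Keep upper edges strictly above lower edges for $|t|>2\delta$.

Now shift each piece over $\delta\le|t|\le4\delta$ vertically so that it starts at the midpoint of its port. Cut off the shift before $|t|=5\delta$. This perturbation is $O(\varepsilon)$ in $C^2$, so the ribbons are embedded for small $\varepsilon$. In $\delta\le|t|\le3\delta$, a horizontal line separates the upper ribbon from the lower one. Elsewhere the distance between distinct arcs is bounded below independently of $\varepsilon$.

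(b) Consider an edge $VV'$. If $\xi_i(V)=\xi_i(V')$, then $i\ne i(V),i(V')$, and we take $w_i$ constant. Otherwise, for small $\delta$, the two prescribed end values are ordered as $\xi_i(V),\xi_i(V')$ are. Each prescribed end derivative is zero or has the corresponding sign. Keep the prescribed affine functions on two short end intervals, the same for all $i$, and interpolate smoothly with nonzero derivative between them. ∎

Suppose a curve in $K$ follows a path of $\Gamma$ on which every $\xi_i$ is monotone. Suppose it crosses ribbons with $s$ monotone, and crosses boxes as a graph over $[-\delta,\delta]$ on which $u_V$ increases with $t$. Then every $w_i$ is monotone along it. If the curve has period $v\in\mathbb Z^2$, then over one period
$$\sum_i\int|dw_i|=\sum_i|\xi_i(v)|. \tag{4}$$

## 4. Polygons with sharp regularity

We prove the first assertion of Theorem 2. The support function of the polygon $S$ is $N=\sum_{i=1}^n|\xi_i|$ with $n\ge3$. Choose $\Gamma$ as in Section 3, using generic translates of the kernels.

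Set
$$b(z)=\Big(\int_0^{|z|}\omega\Big)^{1/2},\qquad U(z)=\int_0^zb.$$
Clearly $b^2\in C^{1,\omega}$. Concavity gives $b(z)^2\ge\frac12|z|\omega(|z|)$, so $1/b$ is locally integrable by (2). It also gives $|b'(z)|\le\sqrt{\omega(|z|)/|z|}$, and this bound is nonincreasing in $|z|$. Hence, for $h=|z-z'|\le1$,
$$|b(z)-b(z')|\le2\sqrt{h\omega(h)}\le C\omega(h).$$
Thus $U\in C^{1,\omega}$ as well.

Take $\chi\in C_c^\infty((-1,1),[0,1])$ equal to $1$ near $0$. In every box put
$$u_V=t+\chi(t/\varepsilon)U(z).$$
For small $\varepsilon$ we have $|u_V|\le2\delta$, $\partial_tu_V\ge\frac12$ and $0\le\partial_zu_V\le\frac14$. Moreover
$$|\nabla u_V|=\big((1+\varepsilon^{-1}\chi'U)^2+\chi^2b^2\big)^{1/2}\in C^{1,\omega}.$$

Consider two gradient lines of $u_V$ through $V$. One is $z=0$. The other is given near $V$ by $t=\int_0^zdr/b(r)$, and passes from $z<0$ to $z>0$. Both stay in $|z|\le\varepsilon/2$ and are horizontal for $|t|\ge\varepsilon$. Center short ports of a common length at their endpoints, and apply Lemma 5.

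The function $\rho_0=\sum_i|\nabla w_i|$ equals $|\nabla u_V|$ on boxes and $J|\nabla s|$ on ribbons. It is therefore positive and $C^{1,\omega}$ on $K$. Joining the gradient lines to the central arcs of the ribbons turns each line $L$ of $\Gamma$ into a periodic curve $\gamma_L\subset\operatorname{int}K$. On it, $\rho_0|d\gamma_L|=\sum_i|dw_i|$.

Extend each $w_i-\xi_i$ to a Lipschitz function on $\mathbb T^2$, and let $M=\sum_i\|\nabla w_i\|_\infty$. Choose a smooth periodic cutoff $0\le\chi_1\le1$, supported in $\operatorname{int}K$ and equal to $1$ on all the $\gamma_L$. Define
$$\rho=\chi_1\rho_0+(1-\chi_1)M.$$
Then $a=1/\rho\in C^{1,\omega}$, and $|\nabla\sum_i\pm w_i|\le\rho$ for all choices of signs. By (F1), $S\subset S_a$. By (4) and (F2), $N_a\le N$ on each $\ker\xi_i$. Now (3) gives $S_a=S$. ∎

## 5. Infinitely many edges

### 5.1 A permutation box

Let $\mathcal J$ be a finite or countable set with two total orders $<_-$ and $<_+$. Let $\mu_j,\lambda_j>0$ be summable, with $\mu_j/\lambda_j\to0$ if $\mathcal J$ is infinite. Put $\Lambda=\sum\lambda_j$ and
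$$b_j(x)=\sqrt{2\mu_j/\lambda_j}\,\sin(\pi x/\lambda_j)\,\mathbf 1_{[0,\lambda_j]}(x),\qquad f_j(x)=\int_{-\infty}^xb_j,\qquad h_j=f_j(\lambda_j).$$
Then $\int b_j^2=\mu_j$ and $h:=\sum h_j\le(\Lambda\sum\mu_j)^{1/2}$.

Define a continuous function $B_j$, supported in $[0,h_j]$, by $B_j\circ f_j=b_j$. It satisfies $B_j(h_j-Z)=B_j(Z)$. Let $\Phi_j(Z)=\int_{-\infty}^ZB_j$, which increases from $0$ to $\mu_j$. Finally, let $z_j^\pm=\sum_{i<_\pm j}h_i$.

**Lemma 6.** *There are Lipschitz functions $W_j$ and a continuous function $\rho\ge1$ on the $(t,z)$-plane with the following properties.*

*(a) For $z\le0$, $W_j=0$. For $z\ge h$, $W_j=\mu_j$. In both regions $\rho=1$. For $t\le0$,*
$$W_j=\Phi_j(z-z_j^-),\qquad \rho^2=1+\sum_jB_j(z-z_j^-)^2.$$
*The same formulas hold for $t\ge2\Lambda$ with $z_j^+$ in place of $z_j^-$.*

*(b) Almost everywhere, $|dt(e)|+\sum_j|dW_j(e)|\le\rho|e|$ for all vectors $e$.*

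*(c) For each $j$ there is a Lipschitz graph over the $t$-axis with height $z_j^-$ for $t\le0$ and height $z_j^+$ for $t\ge2\Lambda$. There is another with heights $z_j^-+h_j$ and $z_j^++h_j$. On each graph $\gamma$,*
$$\rho|d\gamma|=dt+\sum_i|dW_i|.$$
*Along $\gamma$, the function $W_j$ is constant. For $i\ne j$, the function $W_i$ goes monotonically from $\mu_i\mathbf 1_{i<_-j}$ to $\mu_i\mathbf 1_{i<_+j}$.*

*Proof.* We first draw the permutation with L-shaped bands in an auxiliary $(x,y)$-plane, as in a Rothe diagram. Put
$$x_j=\sum_{i<_-j}\lambda_i,\qquad y_j=\sum_{i>_+j}\lambda_i.$$
The intervals $I_j=(x_j,x_j+\lambda_j)$ are disjoint, and so are the intervals $I_j'=(y_j,y_j+\lambda_j)$. Define
$$Z_j(x,y)=f_j(x-x_j)\Big(1-\frac{f_j(y-y_j)}{h_j}\Big),\qquad (t,z)=\Psi(x,y)=\Big(x+y,\ \sum_jZ_j\Big).$$
The map $\Psi$ is onto $\mathbb R\times[0,h]$, since $z$ runs from $0$ to $h$ on each line $x+y=t$.

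Each $Z_j$ is nondecreasing in $x$ and nonincreasing in $y$. Compare two points. If $\Delta x\,\Delta y\le0$, then $\sum|\Delta Z_j|=|\Delta z|$. Otherwise, since the intervals are disjoint,
$$\sum|\Delta Z_j|\le \big(\sup_j\|b_j\|_\infty\big)(|\Delta x|+|\Delta y|)=\big(\sup_j\|b_j\|_\infty\big)|\Delta t|.$$
So $(Z_j)$ descends to a Lipschitz map from $\mathbb R\times[0,h]$ to $\ell^1$. Extend it by $Z_j=0$ below the strip and $Z_j=h_j$ above it. Set
$$W_j=\Phi_j(Z_j),\qquad P_j=B_j(Z_j),\qquad \rho=\Big(1+\big(\textstyle\sum_jP_j\big)^2\Big)^{1/2}+\displaystyle\sum_{\{j,l\},\,j\ne l}P_jP_l.$$
Call $j$ *active* at a point if $0<Z_j<h_j$ there. This requires $x\in I_j$ or $y\in I_j'$, so at most two indices are active. Since $\|P_j\|_\infty\to0$, the sums converge uniformly and $\rho$ is continuous.

(a) If $t\le0$, then either $x\le0$ and all $Z_j$ vanish, or $y\le0$ and $Z_j=f_j(x-x_j)$. In both cases $Z_j$ is the truncation of $z-z_j^-$ to $[0,h_j]$. The case $t\ge2\Lambda$ is the same, using $y\ge\Lambda$ or $x\ge\Lambda$.

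(b) Almost everywhere in the strip, $dW_j=P_j\,dZ_j$, $\sum dZ_j=dz$, and $dZ_j=0$ for inactive $j$. If no index is active, (b) is clear. If only $j$ is active, then $dW_j=P_j\,dz$, and (b) is the Cauchy–Schwarz inequality.

Suppose $j\ne l$ are active, with $x\in I_j$ and $y\in I'_l$. On $I_j\times I'_l$ we have $Z_j=f_j(x-x_j)$ and $Z_l=h_l-f_l(y-y_l)$, and the other $Z_i$ are constant. Hence $dt=dx+dy$ and $dz=P_j\,dx-P_l\,dy$. So $\Psi$ is a local diffeomorphism there, and
$$dW_j=\frac{P_j^2(P_l\,dt+dz)}{P_j+P_l},\qquad dW_l=-\frac{P_l^2(P_j\,dt-dz)}{P_j+P_l}.$$
It follows that
$$|dt|+|dW_j|+|dW_l|\le(1+P_jP_l)|dt|+(P_j+P_l)|dz|,$$
which implies (b).

(c) Let $(x^*,y^*)$ be $(x_j,y_j+\lambda_j)$ for the first graph, and $(x_j+\lambda_j,y_j)$ for the second. Take the image under $\Psi$ of $\{x^*\}\times(-\infty,y^*]$ followed by $[x^*,\infty)\times\{y^*\}$. Along it, $Z_j$ is identically $0$ or $h_j$, respectively. For $i\ne j$, on the two legs,
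$$Z_i=\mathbf 1_{i<_-j}\,(h_i-f_i(y-y_i))\qquad\text{and}\qquad Z_i=\mathbf 1_{i<_+j}\,f_i(x-x_i).$$
This gives the end heights. It also shows that $W_i/\mu_i$ moves monotonically from $\mathbf 1_{i<_-j}$ to $\mathbf 1_{i<_-j}\mathbf 1_{i<_+j}$, and then to $\mathbf 1_{i<_+j}$. At most one of these two moves is nontrivial.

At each point of the graph at most one index is active. With $P=\sum P_i$, we have $|dz/dt|=P$, $\sum|dW_i/dt|=P^2$ and $\rho=\sqrt{1+P^2}$. Therefore $\rho|d\gamma|=(1+P^2)\,dt=dt+\sum|dW_i|$. ∎

### 5.2 Sufficiency in Theorem 1

Let $S$ have support function (1), with at least three distinct kernels. Relabel so that $\ell_1,\ell_2,\ell_3$ have distinct kernels. Multiply them by nonzero integers, adjusting the $m_i$, so that $\ell_1+\ell_2+\ell_3=0$. After halving $m_1,m_2,m_3$, we have
$$N=\sum_{i=1}^3|\xi_i|+\sum_{k\ge1}m_k|\ell_k|,\qquad \xi_i=m_i\ell_i.$$

**Step 1: the network.** The lines $\ell_i\in\mathbb Z$, $i\le3$, triangulate the plane. Let $\Gamma$ consist of the lines $\ell_i\in\frac12+\mathbb Z$, $i\le3$. Its vertices are the midpoints of the sides of the triangles. It has one edge for each corner of each triangle. Section 3 applies, and the $z$-axis at each vertex runs along the corresponding side. Fix $\delta$ and $\varepsilon$ as in Lemma 5.

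For each $k$, call the lines $\ell_k\in c_k+\mathbb Z$ the *strands of family $k$*. Choose the $c_k$ successively, avoiding countably many values, so that no strand contains a vertex of the triangulation and no two strands meet on a side.

A strand cuts off one corner of each triangle it crosses, so it determines a path in $\Gamma$. Every corner is cut off by some strand, because of the families $k\le3$. If $x$ is interior to a side, then the value of $\ell_i$, $i\le3$, at the midpoint of that side is $\frac12(\lfloor\ell_i(x)\rfloor+\lceil\ell_i(x)\rceil)$. Hence each $\xi_i$ is monotone along the path of every strand.

**Step 2: the orders.** For each corner of each triangle, choose one of its two sides. Order the strands that cut off this corner by where they meet the chosen side, moving away from the corner. Call this the *corner order*.

Let $E$ be a side of a triangle $T$, oriented by its coordinate $z$. Define an order $<_T$ on the strands crossing $E$. First come those that cut off the lower endpoint of $E$ in $T$, in corner order. Then come those that cut off the upper endpoint, in reversed corner order. Two strands are *inverted at $E$* if the two triangles adjacent to $E$ order them differently.

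*Claim. Two strands are inverted at no more than one side, and only if they intersect.*

If they are inverted at $E$, then for one adjacent triangle $T$ the order $<_T$ disagrees with their actual order along $E$. If they cut off the same corner of $T$, this means that $E$ is the unchosen side of that corner and that they cross in $T$. If they cut off different corners, then $E$ is the only side of $T$ they both meet, and again they cross in $T$. So the crossing point determines $T$ and $E$. This proves the claim.

**Step 3: the boxes.** Each side meets at most $C\|\ell_k\|$ strands of family $k$. Since $\sum m_k\|\ell_k\|<\infty$, we can choose $\lambda_k>0$ with $\sum\lambda_k\|\ell_k\|$ arbitrarily small and, if there are infinitely many families, with $m_k/\lambda_k\to0$. Give each strand $L$ of family $k$ the parameters $\mu_L=m_k$ and $\lambda_L=\lambda_k$.

At the midpoint $V$ of a side, apply Lemma 6 to the strands crossing that side together with two auxiliary indices $\alpha,\beta$. On the strands, $<_-$ and $<_+$ are the orders given by the left and right triangles. Each consists of a lower group followed by an upper group. Insert $\alpha,\beta$ as follows:
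$$\beta<_-\text{lower group}<_-\alpha<_-\text{upper group},$$
$$\alpha<_+\text{lower group}<_+\beta<_+\text{upper group}.$$
Take the $\lambda_k$ and the parameters of $\alpha,\beta$ so small that $2\Lambda<\delta$, $h<\varepsilon$ and $\mu_\alpha,\mu_\beta<\delta$ in every box.

The four groups occupy four intervals on the vertical sides of $Q_V$, and the auxiliary bands separate the upper intervals from the lower ones. These intervals form a system of ports. Apply Lemma 5 with
$$u_V=t+W_\alpha-W_\beta.$$
On the graphs that Lemma 6(c) gives for a strand $L$, the function $W_\alpha$ is nondecreasing and $W_\beta$ is nonincreasing. So $u_V$ increases along these graphs, and their $\rho$-length in $Q_V$ is
$$\int|du_V|+\sum_{L'\text{ inverted with }L\text{ at this side}}\mu_{L'}. \tag{5}$$

**Step 4: the metric.** On boxes, take $\rho$ from Lemma 6. On the ribbon of a corner, measure $r$ from the long side facing that corner. For each strand $L$ cutting off the corner, let $r_L$ be the sum of the widths $h_{L'}$ of its predecessors in the corner order. Put
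$$W_L=\Phi_L(r-r_L),\qquad P=\sum_LB_L(r-r_L),\qquad \rho=\big(J^2|\nabla s|^2+P^2\big)^{1/2}.$$
The function $P$ is continuous, because its terms are positive on disjoint intervals and their maxima tend to zero. By Lemma 6(a) and the symmetry of $B_L$, the two definitions of $\rho$ agree on the ports. So do the two definitions of $dW_L$, up to sign.

Near each point of $\partial K$, each $w_i$ is the restriction of a $C^1$ function defined on a full neighborhood. Also $\rho=\sum_{i\le3}|\nabla w_i|$ on $\partial K$. Both facts follow from Lemma 6(a) on boxes, and from the formulas above on ribbons. Use a partition of unity to extend $w_i$ to the plane, so that it is $C^1$ on a neighborhood of $\mathbb R^2\setminus\operatorname{int}K$ and $w_i-\xi_i$ is periodic. Off $K$, set
$$\rho=\sum_{i\le3}|\nabla w_i|+\operatorname{dist}(\cdot,K).$$
Now $\rho$ is continuous, positive and periodic. Let $a=1/\rho$.

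**Step 5: $S\subset S_a$.** For a strand $L$ of family $k$, let $\eta_L=\pm dW_L$ on the boxes and ribbons of its path, and $\eta_L=0$ elsewhere. Choose the signs according to the coorientation of $L$ by $\ell_k$. Then $\eta_L$ is a bounded closed form, supported within a bounded distance of $L$.

A line of the triangulation that crosses $L$ meets the support of $\eta_L$ only in the $z$-axis of one box. So a primitive of $\eta_L$ increases by exactly $m_k$ across $L$. The sum of the $\eta_L$ over family $k$ is locally finite and periodic. Its primitive therefore differs from $m_k\ell_k$ by a bounded, hence periodic, function.

Almost everywhere, for all vectors $e$,
$$\sum_{i\le3}|dw_i(e)|+\sum_L|\eta_L(e)|\le\rho|e|.$$
On boxes this is Lemma 6(b). On ribbons the left side is $J|ds(e)|+P|dr(e)|$, and $\nabla s\perp\nabla r$. Off $K$ it holds by definition.

By (F1), all finite sums $\sum_i\pm\xi_i+\sum_{k\le n}\pm m_k\ell_k$ lie in $S_a$. Their closed convex hull is $S$.

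**Step 6: the reverse inclusion.** Fix a strand $L$ and a nonzero integer vector $v$ parallel to it. Follow one side of its band. In ribbons, use $r=r_L$ or $r=r_L+h_L$, as appropriate. In boxes, use the matching graph from Lemma 6(c). This gives a curve $\gamma$ with period $v$.

In ribbons, $P=0$ on $\gamma$, so $\rho|d\gamma|=\sum_i|dw_i|$. In boxes we have (5). By the claim in Step 2, over one period $L$ has at most $|\ell_k(v)|$ inversions with strands of family $k$. By (4), one period of $\gamma$ therefore has $\rho$-length at most
$$\sum_{i\le3}|\xi_i(v)|+\sum_km_k|\ell_k(v)|=N(v).$$
Now (F2) and (3) give $S_a=S$. ∎

## 6. Structure and rigidity

We prove Theorem 3. The notation of this section is independent of Sections 3–5. Spatial integrals are over $\mathbb T^2$.

### 6.1 Approximation in $L^q$

**Lemma 7.** *Let $\rho>0$ be smooth and periodic, and let $q\ge2$. For $p\neq0$, let $u_p$ minimize $\int(|\nabla u|/\rho)^q$ among functions for which $u-p\cdot x$ is periodic with mean zero. Then $u_p(x)$ is smooth in $(x,p)$, and $\nabla u_p$ never vanishes. The angle $\theta(x,t)$ of $\nabla u_{e_t}(x)$ satisfies*
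$$\partial_t\theta>0,\qquad\theta(x,t+\pi)=\theta(x,t)+\pi.$$

*Proof.* Fix $p$ and replace $\rho$ by $\rho^s$, $0\le s\le1$. Consider the set of $s$ for which the minimizer is smooth and $\nabla u=\exp(R)\,e_\theta$ with real periodic functions $R,\theta$. This set contains $0$.

Put $M=\mathrm{Id}+(q-2)e_\theta\otimes e_\theta$. The linearized Euler–Lagrange operator is
$$\operatorname{div}\big(\rho^{-sq}|\nabla u|^{q-2}M\nabla\,\cdot\,\big).$$
It is an isomorphism between the mean-zero subspaces of $C^{2,\gamma}(\mathbb T^2)$ and $C^{\gamma}(\mathbb T^2)$. Solutions are minimizers by convexity. By the implicit function theorem, the set is open and the minimizer depends smoothly on $(s,p)$.

For closedness, write the Euler–Lagrange equation together with $\operatorname{curl}\nabla u=0$ as
$$M\nabla R-(\nabla\theta)^\perp=X,\qquad X=sq\,(e_\theta\cdot\nabla\log\rho)\,e_\theta.$$
Hence $\operatorname{div}(M\nabla R)=\operatorname{div}X$ and $\operatorname{curl}(M^{-1}(\nabla\theta)^\perp)=-\operatorname{curl}(M^{-1}X)$. These are uniformly elliptic equations in divergence form, and $X$ is bounded. The energy and De Giorgi–Nash estimates bound Hölder seminorms of $R$ and $\theta$ uniformly in $s$.

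The inequalities $|p|\le\int|\nabla u|\le C|p|$ then bound $R$ itself. So $\nabla u$ is bounded in a Hölder space and bounded away from zero. Schauder estimates bound all higher derivatives. Thus the set is closed, and it contains $1$.

For $\xi\ne0$, the function $\xi\cdot\partial_pu_p$ solves the linearized equation. Its gradient is periodic with mean $\xi$, so it is nonconstant. Critical points of a nonconstant solution of such a smooth planar elliptic equation are isolated and have negative index [HW]. By the Poincaré–Hopf theorem on $\mathbb T^2$ there are none (compare [AN]).

Thus, for fixed $x$, the map $p\mapsto\nabla u_p(x)$ has nonzero Jacobian. It is odd and $1$-homogeneous. As $s\to0$ it deforms to the identity through such maps. Its Jacobian is therefore positive and its degree is one. This gives the assertions about $\theta$. ∎

Now let $\rho$ be continuous. Choose smooth $\rho_q>0$ converging uniformly to $\rho$ as the integer $q\to\infty$. Define the norms
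$$H_q(p)=\min_\phi\|(p+\nabla\phi)/\rho_q\|_{L^q}.$$
They converge locally uniformly to $\overline H$. Indeed, smooth test functions give $\limsup H_q\le\overline H$. Along a subsequence realizing $\liminf H_q(p)$, a weak limit $u$ of the minimizers satisfies $\|\nabla u/\rho\|_{L^r}\le\liminf H_q(p)$ for every finite $r$. Then (F1) gives the reverse inequality.

Put
$$p_q(t)=e_t/H_q(e_t),\qquad v_q(t)=\nabla H_q(e_t),\qquad c_q(t)=|p_q(t)|^2.$$
Define $p,v,c$ in the same way from $\overline H$. Then $p_q\to p$ and $c_q\to c$ uniformly. By convexity, $v_q\to v$ boundedly wherever $\overline H$ is differentiable at $e_t$, which is for all but countably many $t$. A dot denotes $\partial_t$. Since $\dot p_q\cdot v_q=0$ and $p_q\wedge\dot p_q=c_q$, we have
$$p_q\cdot v_q=1,\qquad\dot p_q=c_qv_q^\perp. \tag{6}$$
The same identities hold a.e. for $p,v,c$.

Let $u(x,t)$ be the minimizer for $p_q(t)$, suppressing the index $q$. Write $\nabla u=\exp(R)\,e_\theta$ and
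$$\mu=(|\nabla u|/\rho_q)^q,\qquad\sigma=\mu\,\nabla u/|\nabla u|^2.$$
Then
$$\operatorname{div}\sigma=0,\qquad\int\mu=1,\qquad\int\sigma=v_q,\qquad\rho_q|\sigma|=\mu^{1-1/q}\le\mu+1/q. \tag{7}$$
The third identity comes from differentiating $H_q^q/q$ in $p$.

Since $\dot\sigma$ is divergence free,
$$\dot p_q\cdot\dot v_q=\int\nabla\dot u\cdot\dot\sigma=\int\mu\big((q-1)\dot R^2+\dot\theta^2\big).$$
The curve $v_q$ runs once around a convex set of uniformly bounded size, so $\int_0^{2\pi}|\dot v_q|\,dt\le C$. Also $|\dot p_q|\le C$. Therefore
$$\epsilon_q(t):=\Big(\int\mu\dot R^2\Big)^{1/2}\quad\text{satisfies}\quad\int_0^{2\pi}\epsilon_q^2\,dt\le C/q. \tag{8}$$
Pass to a subsequence along which $\epsilon_q\to0$ a.e.

Since $\dot\mu=q\mu\dot R$, we also get
$$\int\max_t\mu\,dx\le1+q\int_0^{2\pi}\epsilon_q\,dt\le C\sqrt q.$$
Let $Y_q(x)=\max\{1,\max_t|\nabla u|/\rho_q\}$. Then $\|Y_q\|_{L^q}\to1$, and so
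$$Y_q^2\to1\quad\text{in }L^1(\mathbb T^2). \tag{9}$$

### 6.2 Irrational directions

Let $B$ be the set of $t\in[0,2\pi]$ for which $v(t)$ exists and has irrational direction. Up to a countable set, $\partial S_a\setminus p(B)$ is the union of the edges of rational slope.

**Lemma 8.** *For every $\varphi\in C^\infty(\mathbb T^2)$,*
$$\int_B\Big|\int\varphi\,\big(|\nabla u|^2\dot\theta-c_q\mu\big)\,dx\Big|\,dt\to0.$$

*Proof.* For each $t$, choose $\psi$ with $\nabla\psi=\sigma^\perp$. Then $\psi-v_q^\perp\cdot x$ is periodic. By (6), $g=\dot u-c_q\psi$ is periodic, and
$$\nabla u\wedge\nabla g=|\nabla u|^2\dot\theta-c_q\mu.$$
After integration by parts, it suffices to prove that $\int_B\operatorname{osc}_xg\,dt\to0$.

Consider the map $x\mapsto y=u\,v_q+\psi\,p_q^\perp$. By (6) it commutes with integer translations, and its Jacobian is $\mu>0$. It therefore induces a diffeomorphism of $\mathbb T^2$. Regard $g$ as a function of $y$. Its directional derivatives are
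$$\partial_{v_q}g=\frac{\sigma\cdot\nabla_xg}{\mu}=\dot R,\qquad\partial_{p_q^\perp}g=\frac{\nabla u\wedge\nabla_xg}{\mu}\ge-c_q.$$
The last inequality uses $\dot\theta>0$. Since $dy=\mu\,dx$, we have $\|\partial_{v_q}g\|_{L^2(dy)}=\epsilon_q$.

Suppose that the open parallelogram
$$\{sv_q+rp_q^\perp:\ |s|<T,\ \eta<r<2\eta\}$$
projects onto $\mathbb T^2$. Given two points of the torus, write their difference as such a vector $sv_q+rp_q^\perp$. For $0<r'<\eta$, travel from the first point to the second by the moves $r'p_q^\perp$, $sv_q$ and $(r-r')p_q^\perp$. The first and last moves together decrease $g$ by at most $2c_q\eta$. Averaging the middle move over $r'$ gives
$$\operatorname{osc}g\le2c_q\eta+C(T,\eta)\,\epsilon_q.$$

The vectors $v_q,p_q^\perp$ are uniformly bounded and have determinant one. So some fixed large $T,\eta$ work for all $t$ and $q$. By (8), $\operatorname{osc}g$ is bounded in $L^2(dt)$.

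If $t\in B$, then lines in direction $v(t)$ are dense in $\mathbb T^2$. By compactness, every $\eta>0$ works for some $T$ and all large $q$. Hence $\operatorname{osc}g\to0$ a.e. on $B$, and therefore in $L^1(B)$. ∎

Given finitely many intervals $I=[t',t'']\subset[0,2\pi]$, pass to a subsequence along which, for each of them,
$$\int_{I\cap B}c_q\mu\,dt\rightharpoonup\nu_I,\qquad\int_{I\cap B}c_q\sigma\,dt\rightharpoonup\Sigma_I,\qquad\theta(\cdot,t'')-\theta(\cdot,t')\rightharpoonup\alpha_I.$$
The first two limits are in measures, and the third is weak-$*$ in $L^\infty$. Since $\dot\theta>0$,
$$\int_{I\cap B}|\nabla u|^2\dot\theta\,dt\le\rho_q^2Y_q^2\big(\theta(\cdot,t'')-\theta(\cdot,t')\big).$$
Lemma 8 and (9) now show that $\nu_I=\rho^2F_I\,dx$, where
$$0\le F_I\le\alpha_I\le2\pi,\qquad\int\rho^2F_I=\int_{I\cap B}c\,dt. \tag{10}$$
By (7), $\Sigma_I$ is a bounded vector field with
$$|\Sigma_I|\le\rho F_I,\qquad\operatorname{div}\Sigma_I=0,\qquad\int\Sigma_I=\int_{I\cap B}cv\,dt. \tag{11}$$

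### 6.3 Proof of Theorem 3(b)

Let $F=F_{[0,2\pi]}$. The length of $p(B)$ is $\mathcal L=\int_Bc|v|\,dt$. By (7), $|v_q|\le\int\rho_q^{-1}(\mu+1/q)$, so $\mathcal L\le\int\rho F$. By (10),
$$\mathcal L^2\le\Big(\int\rho F\Big)^2\le\int\rho^2F^2\le2\pi\int\rho^2F\le2\pi\int_0^{2\pi}|p|^2\,dt=4\pi|S_a|.$$
If equality holds throughout, then $\rho F$ is a nonzero constant and $F\in\{0,2\pi\}$ a.e. This forces $\rho$ to be constant. So for nonconstant $a$ we have $\mathcal L<\sqrt{4\pi|S_a|}$. The edges of rational slope have total length $\operatorname{Per}(S_a)-\mathcal L$, which proves (b). ∎

### 6.4 Proof of Theorem 3(a)

Let $\kappa(\alpha)=1-\cos\alpha$ on $[0,\frac14]$, continued by its tangent line for $\alpha\ge\frac14$. It is convex and increasing, and $\kappa(\alpha)\le1-\max\{\cos\alpha,0\}$ on $[0,\pi]$. So if two vectors $X,X'$ of length at most $1$ make an angle $\alpha\in[0,\pi]$, then
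$$|(1-\lambda)X+\lambda X'|\le1-\lambda(1-\lambda)\kappa(\alpha),\qquad0<\lambda<1. \tag{12}$$
Let $G(\alpha)=\int_0^\alpha\kappa$, so that $G(\alpha)\sim\alpha^3/6$ as $\alpha\to0$.

Fix $I=[t_0,t_0+d]\subset[0,2\pi]$ with $d<\pi$. Divide it by points $t_0<\dots<t_n$ into $n$ equal intervals $I_i=[t_{i-1},t_i]$. Write $F_i=F_{[t_0,t_i]}$, so that $F_0=0$ and $F_{I_i}=F_i-F_{i-1}$.

Along a further subsequence, let $U_i$ be the weak $W^{1,2}_{\rm loc}$ limit of $(1-\lambda)u(\cdot,t_i)+\lambda u(\cdot,t_0)$. By Lemma 7, the angle between the two gradients is $\theta(\cdot,t_i)-\theta(\cdot,t_0)<\pi$. Apply (12) to these gradients divided by $\rho_qY_q$. Pass to the limit using (9), (10) and the convexity of $|\cdot|$ and $\kappa$. This gives
$$|\nabla U_i|\le\rho\big(1-\lambda(1-\lambda)\kappa(F_i)\big)\quad\text{a.e.}$$

Pair $\nabla U_i$ with $\Sigma_{I_i}$. By (11),
$$\int_{I_i\cap B}c\,v\cdot\big((1-\lambda)p(t_i)+\lambda p(t_0)\big)\,dt\le\int\rho^2(F_i-F_{i-1})\big(1-\lambda(1-\lambda)\kappa(F_i)\big).$$
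We have $(F_i-F_{i-1})\kappa(F_i)\ge G(F_i)-G(F_{i-1})$. On $I_i$ we also have $1-v(t)\cdot p(t_i)=v(t)\cdot(p(t)-p(t_i))\le C/n$. Using (10) and summing over $i$, we obtain
$$\lambda(1-\lambda)\int\rho^2G(F_n)\le\frac Cn+\lambda\int_{I\cap B}c\,(1-v\cdot p(t_0))\,dt.$$
Apply Jensen's inequality for the probability measure $\rho^2dx/A$. Let $n\to\infty$, and then $\lambda\to0$. Since $v\cdot p(t_0)\le1$, we conclude that
$$A\,G\Big(\frac1A\int_{I\cap B}c\,dt\Big)\le\int_Ic(t)\big(1-v(t)\cdot p(t_0)\big)\,dt. \tag{13}$$

Write $v(t)=e_{\vartheta(t)}/N_a(e_{\vartheta(t)})$, where the normal angle $\vartheta$ is nondecreasing. Let $t_0$ be a density point of $B$ at which $\vartheta$ is differentiable, and put $N_0=N_a(e_{\vartheta(t_0)})$. By (6),
$$1-v(t)\cdot p(t_0)=\int_{t_0}^tc(s)\,v(s)\wedge v(t)\,ds=\frac{c(t_0)\dot\vartheta(t_0)}{2N_0^2}(t-t_0)^2+o\big((t-t_0)^2\big).$$
Divide (13) by $d^3$ and let $d\to0$. The result is $c^3/(6A^2)\le c^2\dot\vartheta/(6N_0^2)$ at $t_0$. Since $|\dot p|=c/N_a(e_\vartheta)$, this says
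$$0<|\dot p|\le A^2N_a(e_\vartheta)^{-3}\,\dot\vartheta\qquad\text{a.e. on }B. \tag{14}$$

The image of $\dot\vartheta\,dt$ under the monotone map $\vartheta$ is at most Lebesgue measure. So the restriction of $\mathfrak m_a$ to irrational directions is at most $A^2N_a(e_\vartheta)^{-3}d\vartheta$. The rest of $\mathfrak m_a$ is carried by the countable set of rational directions. This proves (a). ∎

### 6.5 Necessity in Theorem 1

If $\partial S_a$ has zero curvature a.e., then $\dot\vartheta=0$ a.e. By (14), $B$ is a null set. So $S_a$ is a rational generalized polygon. By Proposition 4 it is not a parallelogram. Together with Section 5.2, this proves Theorem 1. ∎
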